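# Tunnelling and activated defects in conducting oxides: Separation by the memory of 1/f noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resistance noise proportional to $T/f$ has been taken as evidence of atomic tunnelling in LaNiO$_3$, but activated hopping can produce the same spectrum. We show that the covariance of the noise before and after a pause at a lower temperature measures the share of the noise due to tunnelling, with explicit error bounds. The bounds allow each activated defect an arbitrary network of up to $M$ wells, and they contain no well energy, barrier height or coupling constant. For sudden temperature steps their dependence on $M$ and on the length of the pause is optimal. For wells of equal depth we also obtain the best constant. The work is theoretical and reports no new measurement.

&nbsp;

Slow defects in a solid change their configuration either by passing over a barrier or by tunnelling through it. Tunnelling centers govern the low temperature properties of glasses [1]. In a mesoscopic conductor the mechanism can be identified by following the switching rate of one defect as the temperature changes [2]. In a macroscopic film only the sum over many defects is seen, and the mechanism is usually inferred from the noise spectrum $S(f,T)$. The Dutta-Horn analysis [3] remains the standard tool for this purpose, in oxides [4] and in metal films for quantum devices [5].

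Ghosh *et al.* [6] applied it to LaNiO$_{3-\delta}$. They found activation energies near 70 and 84 meV, and attributed the law $S\propto T/f$ seen below 30 K to tunnelling two-level systems (TLS). That law does not identify the mechanism. Symmetric activated defects with $\tau=\tau_0e^{E/k_BT}$ and a constant barrier density $D$ give

$$S=\int_0^\infty \frac{2\tau D\,dE}{1+\omega^2\tau^2}=\frac{2Dk_BT}{\omega}\arctan\frac1{\omega\tau_0},\qquad \omega=2\pi f. \tag{1}$$

At 5 Hz, with the reported $\tau_0=3\times10^{-11}$ s, this differs from a pure $T/f$ law by less than one part in $10^9$. Activation need not have frozen out either, since barriers near 7.5 meV relax at this frequency at 4.2 K. That both mechanisms can give $T/f$ is well known [3,7].

A similar ambiguity arose for small magnetic particles. Sappey *et al.* [8] addressed it with a "residual memory ratio", obtained from magnetic relaxation under a temperature change. Theirs is the closest earlier work, and the idea of using memory to eliminate an unknown barrier distribution is theirs. Cold pauses have long been used in spin glasses [9], and defect spectra of qubits have recently been compared across thermal cycles [10]. The usual analysis of activated memory gives each relaxing object a single barrier, which leads to scaling in $T\ln(t/\tau_0)$ [11]. Simulations of disordered solids, however, find connected networks of wells whose slow modes have no counterpart among isolated double wells [12]. In a network, a slow mode can be built from fast hops, and cooling changes both the populations and the modes. Loss of memory during a cold pause is evidence of tunnelling only if such classical effects are bounded.

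Our aims are (i) to construct a memory test from equilibrium resistance noise alone, (ii) to bound its classical background uniformly over energy landscapes, and (iii) to find how far that bound can be improved. To our knowledge, the bounds in Eqs. (5), (6) and (13) below are new.

We take the resistance to be a sum of contributions from independent units. A unit may be one defect or a cluster of strongly interacting defects. Each is a Markov system obeying detailed balance and is initially in equilibrium at temperature $T$.

An *activated* unit has at most $M$ wells $x$, with energies $E_x$ and vibrational entropy factors $g_x\ge1$, where $\sum_xg_x\le G$. If the wells have equal entropy, $g_x=1$ and $G=M$. The wells are joined into an arbitrary connected graph by edges $e=\{x,y\}$ with saddle energies $E_e\ge\max(E_x,E_y)$. The rates are

$$\Gamma_{xy}=\frac{\nu_e}{g_x}\,e^{-(E_e-E_x)/k_BT}. \tag{2}$$

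The parameters are independent of temperature. Every prefactor $\nu_e/g_x$ is at least $\nu$, so in particular $\nu_e\ge\nu$. The energies and the resistance of each well are otherwise unrestricted.

A *tunnelling* unit has two states. Its relaxation rate satisfies $\lambda(qT)\ge q^n\lambda(T)$ for $0<q<1$, with a fixed exponent $n$. The standard one-phonon and conduction-electron rates of a TLS with splitting $E$ are both proportional to $\coth(E/2k_BT)$ [1]. Since $y\coth y$ increases with $y$, they satisfy this condition with $n=1$.

The proposed measurement is as follows. The resistance $R$ is recorded at $T$ until time zero. The sample is then cooled monotonically to $qT$, held there for a time $t$, and warmed monotonically back to $T$. The two ramps together take a time $t_r$. Recording resumes at $t_1=t+t_r$, and we form

$$Y_-=\int_0^\infty w(s)R(-s)\,ds,\qquad Y_+=\int_0^\infty w(s)R(t_1+s)\,ds, \tag{3}$$

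with $w(s)=\omega_0(1-\omega_0s)e^{-\omega_0s}$. The Laplace transform of this filter is $F(\lambda)=\omega_0\lambda/(\omega_0+\lambda)^2$, so it selects relaxation rates near $\omega_0$. Both records are taken at $T$. The temperature dependence of the coupling to the electrons therefore plays no part.

Let $C(\tau)$ be the covariance of $Y_-$ and $Y_+$ when the pause is replaced by a gap $\tau$ at constant temperature. It is obtained from an ordinary noise record. We define a memory ratio and a mean rate,

$$Q=\frac{\mathrm{Cov}(Y_-,Y_+)}{C(0)},\qquad \bar\lambda=-\frac{C'(0)}{C(0)}. \tag{4}$$

Let $\phi$ be the fraction of $C(0)$ contributed by tunnelling units. When both kinds of unit give 1/f noise, $\phi$ is the tunnelling fraction of the spectrum.

Our main result is that *for every mixture of activated and tunnelling units*

$$1-Q-\epsilon\;\le\;\phi\;\le\;1-Q+\epsilon+\eta, \tag{5}$$

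*where* $\eta=C(q^nt)/C(0)$, $\epsilon=(\bar\lambda\tau_*)^{1/2}$, *and*

$$\sqrt{\tau_*}=\sqrt{\tau_h}+2\sqrt{m\,t_r},\qquad \tau_h=K_q\,m^{1-q}\,\frac{(2\nu t)^q}{\nu}. \tag{6}$$

Here $m=G(M-1)$ and $K_q=q^{-q}(1-q)^{q-2}$. In particular, $Q<1-\epsilon$ excludes every purely activated model in this class. Because $\nu$ is a microscopic frequency, a pause can be long enough to make $\eta$ small while $\epsilon$ is still small. Then $1-Q$ measures $\phi$.

To prove Eq. (5), we first express the covariance through the motion of a single unit. Let $\pi$ be its equilibrium distribution at $T$, and put $\langle u,v\rangle=\sum_x\pi_xu_xv_x$ and $(Au)_x=\sum_y\Gamma_{xy}(u_x-u_y)$. Define $u=F(A)R$, where $R_x$ now denotes the resistance contribution of this unit. Since $F(0)=0$, $u$ has zero equilibrium mean.

Given the state $x$ at $t_1$, the unit's mean contribution to $Y_+$ is $u_x$. By time reversal in equilibrium, the same holds for $Y_-$ given the state at time zero. The Markov property then gives

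$$\mathrm{Cov}(Y_-,Y_+)=\sum_{\rm units}\mathbb E\,[u_{x(0)}u_{x(t_1)}],\qquad C(\tau)=\sum_{\rm units}\langle u,e^{-\tau A}u\rangle, \tag{7}$$

where $\mathbb E$ averages over trajectories. Writing $\mathcal E=\langle u,Au\rangle$, we have $\sum_{\rm units}\mathcal E=\bar\lambda C(0)$.

For any two-state unit, the difference between two solutions of the master equation decays as $\exp(-\int\lambda\,ds)$. Its term in the covariance is therefore $\langle u,u\rangle\exp(-\int_0^{t_1}\lambda\,ds)$. For a tunnelling unit the integral is at least $q^nt\,\lambda(T)$. All terms of $C(\tau)$ are nonnegative, so the tunnelling units together contribute between $0$ and $\eta C(0)$.

For an activated unit we will show that

$$\mathbb E\,[(u_{x(t_1)}-u_{x(0)})^2]\le\tau_*\,\mathcal E \tag{8}$$

for every function $u$. By the Cauchy-Schwarz inequality, its term in the covariance then differs from $\langle u,u\rangle$ by at most $(\langle u,u\rangle\tau_*\mathcal E)^{1/2}$. Applying the same inequality to the sum over units shows that the activated contribution is within $\epsilon C(0)$ of $(1-\phi)C(0)$. Thus Eq. (5) follows from Eq. (8), which we prove by treating in turn the populations, the ramps and the hold.

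We begin with the populations. The bound increases with $M$ and $G$, so we may take these to be the actual values for the unit. Put $p_x=e^{-E_x/k_BT}$ and $p_e=e^{-E_e/k_BT}$, with the zero of energy chosen so that $\pi_x=g_xp_x$. Then

$$\mathcal E=\sum_ec_e(\nabla_eu)^2,\qquad c_e=\nu_ep_e,$$

where $\nabla_eu$ is the difference of $u$ across $e$. At temperature $\theta T$ the rates are $(\nu_e/g_x)(p_e/p_x)^{1/\theta}$, and $\psi_x=g_xp_x^{1/\theta}$ is a stationary measure. It is enough to treat ramps made of finitely many steps, since their propagators converge to that of any monotone ramp.

Write the actual occupation probabilities as $\mu_x=\pi_xa_x$. We claim that during the cooling and the hold, whenever $\theta<1$,

$$\sum_xg_x\,a_x^{\kappa}\le G,\qquad \kappa=\frac1{1-\theta}. \tag{9}$$

The use of a moving exponent is borrowed from the theory of hypercontractivity and simulated annealing [13]. For this particular exponent the powers of $p_x$ cancel, and the left side equals $\sum_x\psi_x(\mu_x/\psi_x)^\kappa$. At fixed temperature the ratio $\mu/\psi$ evolves by averaging with a Markov kernel that preserves $\psi$. By Jensen's inequality the sum cannot increase. A downward temperature step leaves $a_x$ unchanged and lowers $\kappa$, so it cannot increase the power mean $(G^{-1}\sum_xg_xa_x^\kappa)^{1/\kappa}$. Initially $a_x=1$, and Eq. (9) follows. The power mean inequality also gives $\sum_xg_xa_x\le G$, and hence $a_x\le G$.

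For the warming ramp, let $P_{xy}$ be the probability of being in $y$, given the state $x$ at the end of the hold. Then

$$P_{xy}\le g_y\min\{1,(p_y/p_x)^{1/\theta}\}\le g_y\,p_y/p_x. \tag{10}$$

The first inequality holds initially because $g_x\ge1$. It is preserved at fixed temperature, because $g_y(p_y/p_x)^{1/\theta}$ is stationary and $P_{xy}\le1\le g_y$. An upward temperature step can only increase its right side. Averaging Eq. (10) over the populations at the end of the hold gives $\mu_y\le\pi_y\sum_xg_xa_x\le G\pi_y$. We conclude that $\mu\le G\pi$ throughout the cycle.

The ramps can now be bounded. No rate exceeds its value at $T$, so a ramp of duration $t'$ produces on average at most $2Gc_et'$ crossings of edge $e$. Erasing the loops of a trajectory leaves a path of at most $M-1$ distinct edges, each of which was crossed. The change of $u$ therefore satisfies $(\Delta u)^2\le(M-1)\sum_{e\ \rm crossed}(\nabla_eu)^2$, and its mean square is at most $2mt'\mathcal E$. The root mean square changes on the two ramps add up to at most $2(mt_r\mathcal E)^{1/2}$.

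The hold needs a different argument, since fast edges are crossed a very large number of times. Take $a_x$ at the start of the hold and $\kappa=1/(1-q)$. For $z>0$, define $n_x(z)=g_xa_x^\kappa$ if $z\,a_x^{q\kappa}\le p_x$, and $n_x(z)=0$ otherwise. This splits the population into layers, with

$$\int_0^\infty n_x\,dz=\mu_x,\qquad \sum_xn_x\le G,\qquad n_x\le g_x(p_x/z)^{1/q}.$$

Let $\tilde A$ be the operator $A$ at temperature $qT$, and define the seminorm

$$\|v\|_z^2=\sum_{x,y}n_x(z)\,(e^{-t\tilde A})_{xy}\,(v_y-v_x)^2 .$$

The mean square change of $u$ during the hold is $\int_0^\infty\|u\|_z^2\,dz$. For any function $v$ we have two estimates,

$$\|v\|_z^2\le G(\max v-\min v)^2,\qquad \|v\|_z^2\le\sum_eN_e(z)(\nabla_ev)^2, \tag{11}$$

where $N_e(z)=2t\nu_e(p_e/z)^{1/q}$. The first follows from $\sum_x n_x\le G$. For the second, replace $n_x$ by the larger weight $g_x(p_x/z)^{1/q}$, for which $\tilde A$ is self-adjoint. The sum becomes twice the quadratic form of $1-e^{-t\tilde A}$ in that weight, and $1-e^{-t\tilde A}\le t\tilde A$.

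Fix a number $N>0$. Call an edge fast in layer $z$ if $N_e(z)>N$. This means $z<z_e$, where

$$z_e=p_e(2t\nu_e/N)^q\le\frac{c_e}{\nu}\Big(\frac{2\nu t}{N}\Big)^q. \tag{12}$$

Let $U$ be the union, over fast edges $\{x,y\}$, of the real intervals between $u_x$ and $u_y$. The intervals belonging to a spanning forest of the fast edges already cover $U$. Its length therefore obeys $|U|^2\le(M-1)\sum_{e\ \rm fast}(\nabla_eu)^2$.

In each layer write $u=v+h$, where $v_x$ is the length of the part of $U$ below $u_x$. Then $\max v-\min v\le|U|$. Also, $\nabla_eh=0$ on fast edges and $|\nabla_eh|\le|\nabla_eu|$ on all others. We apply the first estimate in Eq. (11) to $v$ and the second to $h$. Using $N_e(z)=N(z_e/z)^{1/q}$, we obtain

$$\int_0^\infty\|v\|_z^2\,dz\le m\sum_ez_e(\nabla_eu)^2,\qquad \int_0^\infty\|h\|_z^2\,dz\le\frac{Nq}{1-q}\sum_ez_e(\nabla_eu)^2 .$$

The triangle inequality and Eq. (12) give

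$$\int_0^\infty\|u\|_z^2\,dz\le\Big(\sqrt m+\sqrt{\frac{Nq}{1-q}}\Big)^2\Big(\frac{2\nu t}N\Big)^q\frac{\mathcal E}{\nu}.$$

With $N=mq/(1-q)$ the right side is $\tau_h\mathcal E$. Adding the root mean square changes of the hold and the ramps proves Eq. (8), and with it Eq. (5).

A much stronger bound holds when the wells of each activated unit have equal depth and $g_x=1$, the barriers remaining arbitrary. This case describes motion among equivalent sites and contains the model of Eq. (1). *The quantity $\epsilon$ in Eq. (5) may then be replaced by*

$$\epsilon_0=\bar\lambda\big(\sqrt{2t_r}+\sqrt{\tau_d}\big)^2,\qquad \tau_d=b_q\,\frac{(\sigma\nu t)^q}{\sigma\nu}, \tag{13}$$

*where* $\sigma=4\sin^2(\pi/2M)$ *and* $b_q=\max_{y>0}(1-e^{-y})y^{-q}<1$. The error is now linear in $\bar\lambda$, and the ramp term does not depend on $M$.

To derive Eq. (13), let $L[c]$ be the graph Laplacian with edge conductances $c_e$. The rates are now symmetric, so $A=L[\Gamma]$ and $\tilde A=L[\tilde\Gamma]$, where $\tilde\Gamma_e$ is the rate at $qT$. We will show that

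$$\tilde A^{\,q}\le(\sigma\nu)^{q-1}A. \tag{14}$$

Inject currents $I_x$ of zero sum into the electrical network with conductances $\tilde\Gamma_e$. Number the vertices in order of decreasing potential. Every edge current $j_e$ then flows from a lower number to a higher one. Hence $J_k=I_1+\dots+I_k$ is a sum of nonnegative edge currents, and each edge appears in at least one such sum. It follows that

$$\sum_ej_e^2\le\sum_{k=1}^{M-1}J_k^2\le\frac1\sigma\sum_{k=1}^M(J_k-J_{k-1})^2=\frac{I\cdot I}{\sigma}.$$

The second inequality holds because $J_0=J_M=0$, and $\sigma$ is the lowest eigenvalue of the discrete Laplacian with these boundary conditions.

Thomson's principle [14] states that $I\cdot L[c]^{-1}I$ is the minimum of $\sum_ej_e^2/c_e$ over all flows with sources $I$. We use the currents above as a trial flow for the conductances $c_e=\tilde\Gamma_e/(\xi+\sigma\tilde\Gamma_e)$, with $\xi>0$. This gives $L[c]^{-1}\le\xi\tilde A^{-1}+1$ on vectors of zero sum. Inversion reverses the order, and both of the resulting operators annihilate constants, so

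$$\tilde A(\tilde A+\xi)^{-1}\le L\big[\tilde\Gamma/(\xi+\sigma\tilde\Gamma)\big].$$

We integrate this using $y^q=\pi^{-1}\sin(\pi q)\int_0^\infty y(y+\xi)^{-1}\xi^{q-1}d\xi$. The result is $\tilde A^q\le\sigma^{q-1}L[\tilde\Gamma^q]$. Since $\tilde\Gamma_e^q=\nu_e^{q-1}\Gamma_e\le\nu^{q-1}\Gamma_e$, Eq. (14) follows.

The distribution stays uniform throughout the cycle. The loss of covariance over any interval is therefore exactly $\frac12\mathbb E(\Delta u)^2$. For the hold, Eq. (14) gives

$$\langle u,(1-e^{-t\tilde A})u\rangle\le b_qt^q\langle u,\tilde A^qu\rangle\le\tau_d\,\mathcal E .$$

For a ramp of duration $t'$, let $\dot u_s=-A_su_s$ with $u_0=u$, where $0\le A_s\le A$ is the instantaneous operator. The loss is $\ell=\langle u,u-u_{t'}\rangle=\int_0^{t'}\langle u,A_su_s\rangle ds$. By the Cauchy-Schwarz inequality,

$$\ell^2\le t'\mathcal E\int_0^{t'}\langle u_s,A_su_s\rangle ds=t'\mathcal E\Big(\ell-\tfrac12\langle u-u_{t'},u-u_{t'}\rangle\Big),$$

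so $\ell\le t'\mathcal E$. Adding the root mean square changes of the three stages and summing over units proves Eq. (13).

One example shows how sharp these bounds are for $t_r=0$. Take a chain of $M$ equal wells with equal barriers and $\nu_e=\nu$, and let $R$ be its slowest mode. Then $\phi=0$, $Q=e^{-y}$ with $y=\sigma\tilde\Gamma t$, and $\bar\lambda=\sigma\nu(y/\sigma\nu t)^q$. Any $0<y\le\sigma\nu t$ can be reached by choosing the barrier. At the value of $y$ that defines $b_q$ we have $1-Q=\epsilon_0$, so the constant in Eq. (13) is the best possible.

At $y=1$ the same chain has $1-Q=1-1/e$, while $\bar\lambda\tau_h\le2^qK_q\pi^{2-2q}$ because $m\sigma\le\pi^2$. Hence, for $G=M$ and $\sigma\nu t\ge1$, the general time $\tau_h$ cannot be reduced by more than a factor depending only on $q$. We do not claim that the ramp term in Eq. (6) is optimal. Some limit on $M$ is unavoidable: a chain without barriers and with $M\approx\pi(\nu/\bar\lambda)^{1/2}$ relaxes at the rate $\bar\lambda$ at every temperature.

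We now evaluate the bounds in the temperature range studied in LaNiO$_3$. For a spectrum $S_0/f$, the relaxation rates carry weight $S_0\,d\lambda/\lambda$, so $C(\tau)=S_0\int_0^\infty F^2e^{-\lambda\tau}d\lambda/\lambda$. Direct integration, and the inequality $F\le\lambda/\omega_0$, give

$$C(0)=S_0/6,\qquad \bar\lambda=2\omega_0,\qquad \eta\le 6/(\omega_0q^nt)^2. \tag{15}$$

Consider recording at 21 K with $\omega_0=0.5$ s$^{-1}$, assuming the 1/f law extends to this band, and holding at 4.2 K for 250 s. With $n=1$ we have $\eta<0.01$. We take $\nu=10^{10}$ s$^{-1}$, slightly below the attempt frequency found for the noise peaks in Ref. [6], and $G=M$. Equations (6) and (13) give the following upper bounds.

| $M$ | $\epsilon$, sudden steps | $\epsilon$, $t_r=10\ \mu$s | $\epsilon_0$ (equal wells), $t_r=10$ ms |
|---|---|---|---|
| 6 | 0.0011 | 0.036 | 0.021 |
| 20 | 0.003 | 0.13 | 0.021 |
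| 100 | 0.011 | 0.64 | 0.021 |
| 1000 | 0.068 | exceeds 1 | 0.026 |

With 10 ms ramps, the activated model of Eq. (1) thus requires $Q>0.97$, while the tunnelling model requires $Q<0.01$. Their spectra can agree to one part in $10^9$.

The relative signal does not shrink with sample volume. In equilibrium each of $Y_\pm$ has variance $S_0/2$, so their correlation coefficient at zero gap is $1/3$. For Gaussian readings with this variance, $N_c$ independent cycles determine $Q$ with a standard error of about $(10/N_c)^{1/2}$. White background noise adds scatter but no bias, because the two records do not overlap. A reproducible transient after warming drops out of the covariance.

The same cycle, with $q$ closer to 1, can be applied to the peaks at 35-40 K. For two-state units and sudden steps, the argument following Eq. (7) gives

$$\mathrm{Cov}[R(-s_1),R(t+s_2)]=\sum_iV_i\,e^{-\lambda_i(s_1+s_2)-\tilde\lambda_it}, \tag{16}$$

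where $V_i$ is the equilibrium resistance variance of unit $i$, and $\lambda_i$ and $\tilde\lambda_i$ are its rates at $T$ and $qT$. By uniqueness of the Laplace transform, this fixes the variance-weighted joint distribution of the two rates. For symmetric activated wells, $E=k_BT\,q(1-q)^{-1}\ln(\lambda/\tilde\lambda)$. The barrier distribution is then determined without assuming a common $\tau_0$ or a slowly varying $D(E)$. As with any Laplace inversion, the resolution will be limited by measurement error.

These results do not decide whether the defects in LaNiO$_3$ tunnel, since that requires a measurement of $Q$. The conclusion drawn from such a measurement would rest on independent, equilibrated units and on the assumed limits $M$, $G$ and $\nu$. It would also require that cycling does not itself alter the landscape, which can be checked by running the same ramps with no hold. Within these conditions, no model of the oxygen defect energies or of their coupling to the electrons is needed. The test therefore applies equally to other conducting ABO$_3$ oxides and to metal films.

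&nbsp;
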